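\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rees}{\mathrm{Rees}}
\newcommand{\vp}{\mathrm{val}_p}
\newcommand{\ve}{\mathrm{val}_{\mathbf{E}}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\bt}{\widetilde{\mathbf{B}}}
\newcommand{\atplus}{\widetilde{\mathbf{A}}^+}
\newcommand{\etplus}{\widetilde{\mathbf{E}}^+}
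\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\btrig}{\widetilde{\mathbf{B}}^{\dagger}_{\mathrm{rig}}}
\newcommand{\dcris}{\mathrm{D}_{\mathrm{cris}}}
\newcommand{\mfont}{\mathrm{M}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\LT}{\operatorname{LT}}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{remaA}{Remark}

\title[Freeness and \'etaleness of multivariable $(\varphi,\Gamma)$-modules]{Freeness and \'etaleness of multivariable \\ Lubin-Tate $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{11F; 11S; 13D; 14G}

\keywords{$(\phi,\Gamma)$-module; Lubin-Tate group; crystalline representation; reflexive sheaf; Rees module; strongly divisible lattice}

\begin{document}

\begin{abstract}
Berger attached to a filtered $\phi_q$-module a reflexive sheaf on the $p$-adic open unit polydisk, and left open whether its module of global sections is free, or even finitely generated. We prove that this module is always finitely generated, with optimal bounds for its number of generators and its projective dimension, and we determine when it is free. The resulting $(\phi,\Gamma)$-module over the multivariable Robba ring is always free. We prove that it is \'etale for every crystalline representation whose weights at each embedding differ by at most $p-1$, and that $p-1$ cannot be replaced by $p$.
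\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Fix a prime $p$ and an integer $h \geq 1$. Put $q=p^h$ and $F=W(\mathbf{F}_q)[1/p]$, and consider the Lubin-Tate formal $\OO_F$-module attached to $[p](T)=pT+T^q$. We write $\calR^+(Y)$ for the ring of holomorphic functions on the open unit polydisk over $F$ with coordinates $Y_0,\hdots,Y_{h-1}$, and $\calR(Y)$ for the associated Robba ring of \cite{Ber13}. Both rings carry a Frobenius map $\phi_q : Y_j \mapsto [p](Y_j)$ and an action of $\Gamma_F=\OO_F^\times$. By a \emph{filtered $\phi_q$-module}, we mean an $F$-vector space $D$ of finite dimension $d \geq 1$, with a linear automorphism $\phi_q$ and $h$ filtrations $\Fil_0,\hdots,\Fil_{h-1}$. All filtrations are decreasing, exhaustive, separated and indexed by $\ZZ$. The $F$-linear crystalline representations of the absolute Galois group $G_F$ correspond to the weakly admissible $D$.

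Kisin and Ren suggested in \cite{KR09} that rings in several variables are needed in order to classify all crystalline representations in the Lubin-Tate setting. Following this suggestion, Berger constructed in \cite{Ber13} an $\calR^+(Y)$-module $\mfont^+(D)$ and a $(\phi_q,\Gamma_F)$-module $\mfont(D)=\calR(Y) \otimes_{\calR^+(Y)} \mfont^+(D)$. His main theorem says that $\mfont^+(D)$ is reflexive and coadmissible, and is the intersection of $h$ free localizations. He deduced that it is free if $h \leq 2$, and left open both its freeness and its finite generation for $h \geq 3$. He also pointed out that his methods do not give access to \'etaleness. The purpose of this article is to answer the first two questions, and to find the exact range of weights in which weak admissibility implies \'etaleness.

Later work has mostly used other rings or more structure. Berger obtained in \cite{Ber16} free modules over a much larger ring of pro-analytic vectors. Kedlaya used $\mfont(D)$, and the fact that it becomes \'etale over $\btrig$ when $D$ is weakly admissible, to study locally analytic vectors (theorem 7.14 of \cite{Ked13}). Anderlik \cite{And26} considered a variant of the construction for products of Galois groups, in which $D$ has one Frobenius map for each variable.

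We now state our results. A family of filtrations of $D$ is \emph{compatible} if $D$ has a basis such that every step of every filtration of the family is spanned by a subset of that basis.

\begin{theoA}
Let $D$ be a filtered $\phi_q$-module of dimension $d$, with $h \geq 2$.
\begin{enumerate}
\item The $\calR^+(Y)$-module $\mfont^+(D)$ is generated by $\binom{d+h-2}{h-1}$ elements.
\item It has a resolution of length at most $\min(h-2,d-1)$ by free modules of finite rank.
\item It is free if and only if the filtrations $\phi_q^{k_0}(\Fil_0),\hdots,\phi_q^{k_{h-1}}(\Fil_{h-1})$ are compatible for every $(k_0,\hdots,k_{h-1}) \in \ZZ^h$. Otherwise, it is not flat.
\end{enumerate}
For all $h \geq 2$ and $d \geq 1$, each of the bounds in (1) and (2) is attained by a weakly admissible $D$.
\end{theoA}

Two filtrations are always compatible, but three distinct lines in a plane are not. For every $h \geq 3$, freeness therefore fails for some two-dimensional crystalline representations whose filtrations jump only at $0$ and $1$. When $\mfont^+(D)$ is not free, it does not descend to a finitely generated $\OO_F\dcroc{Y_0,\hdots,Y_{h-1}}$-module either (corollary \ref{nowach}), so that there is no Wach module for it over that ring. The obstruction to freeness disappears over the Robba ring.

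\begin{theoB}
For every filtered $\phi_q$-module $D$, the $\calR(Y)$-module $\mfont(D)$ is free of rank $d$.
\end{theoB}

By theorem C of \cite{Ber13}, every crystalline $(\phi_q,\Gamma_F)$-module over $\calR(Y)$ is therefore free. Let $\OO^\dagger(Y)$ be the subring of $\calR(Y)$ consisting of the series with coefficients in $\OO_F$. We call a $\phi_q$-module over $\calR(Y)$ \emph{\'etale} if it has a basis in which the matrix of $\phi_q$ belongs to $\GL_d(\OO^\dagger(Y))$. The \emph{width} of $D$ is the largest difference between two jumps of one and the same filtration $\Fil_j$.

\begin{theoC}
Let $D$ be a filtered $\phi_q$-module.
\begin{enumerate}
\item If $\mfont(D)$ is \'etale, then $D$ is weakly admissible.
\item If $D$ is weakly admissible and of width at most $p-1$, then $\mfont(D)$ is \'etale.
\item For every $p$ and every $h \geq 2$, there is a weakly admissible $D$ of width $p$ such that $\mfont(D)$ is not \'etale.
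\end{enumerate}
\end{theoC}

In width at most $p-1$, Berger's functor is thus an equivalence between crystalline representations and \'etale crystalline $(\phi_q,\Gamma_F)$-modules over $\calR(Y)$. If $h=1$, no bound on the width is needed \cite{Ber08}. Item (3) shows that for $h \geq 2$, being \'etale over $\calR(Y)$ is strictly stronger than becoming \'etale over $\btrig$ through Berger's embedding.

\begin{remaA}
Theorem C gives the optimal bound on the width. It does not say which individual $D$ of width $\geq p$ have an \'etale $\mfont(D)$, and we have no such criterion. The action of $\Gamma_F$ is not used in this article, so that theorems A and B also apply when $\Gamma_F$ acts on $D$, as is allowed in \cite{Ber13}.
\end{remaA}

The article is organized as follows. In \S\ref{secrem}, we recall the construction of $\mfont^+(D)$. In \S\ref{secrees}, we study the Rees module of a family of filtrations, which is a local model for $\mfont^+(D)$. Theorem A is proved in \S\ref{secgen}, and theorem B in \S\ref{secfree}. In \S\ref{secframe}, we give a criterion for \'etaleness, which we apply in \S\ref{secsmall} to prove (2) of theorem C. The rest of theorem C is proved in \S\ref{secspec}.

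\section{Power series and filtered $\phi_q$-modules}\label{secrem}

For $\nu \in \ZZ^h$, put $w(\nu)=\sum_{j=0}^{h-1} p^j \nu_j$. If $I \subset {]0;+\infty[}$ is an interval, then $\calR^I$ denotes the ring of series $f=\sum_{\nu \in \ZZ^h} c_\nu Y^\nu$ with $c_\nu \in F$, such that $\vp(c_\nu)+w(\nu)/r \to +\infty$ for every $r \in I$. We put
\[ W(f,r)=\inf_\nu \left( \vp(c_\nu)+w(\nu)/r \right). \]
The valuation of a matrix is the minimum of those of its entries. If $I=[0;s]$ or $[0;+\infty[$, the ring $\calR^I$ is defined in the same way, using power series and the nonzero $r \in I$. Thus $\calR^+=\calR^+(Y)$ is $\calR^{[0;+\infty[}$, and $\calR(Y)=\cup_{s>0} \calR^{[s;+\infty[}$.

Our intervals have rational endpoints. If $I$ is compact, then $\calR^I$ is a regular affinoid domain of dimension $h$. The corresponding space is a closed polydisk if $0 \in I$. Otherwise it is the set of $Y$ such that $1/\vp(Y_0) \in I$ and $\vp(Y_j)=p^j \vp(Y_0)$ for all $j$.

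The rings $\calR^{[s;+\infty[}$, for $s \geq 0$, are Fr\'echet-Stein algebras, and we use the following facts from \S 3 of \cite{ST03}. A coadmissible module $M$ is a Fr\'echet space, and is the limit of the $M^I=\calR^I \otimes M$ for compact $I \subset [s;+\infty[$. For $I=[s;s']$, its image in $M^I$ is dense. The rings $\calR^I$ are flat over $\calR^{[s;+\infty[}$, and a sequence of coadmissible modules is exact if and only if it is exact over each $\calR^I$. Finitely presented modules are coadmissible, as are kernels and cokernels of maps between coadmissible modules. A \emph{point} is a maximal ideal $x$ of some $\calR^I$ with $I$ compact. We denote by $\OO_x$ and $M_x$ the localizations of $\calR^I$ and $M^I$ at $x$.

\begin{theo}\label{bundles}
A vector bundle on the open unit polydisk over $F$ is trivial. In other words, if $M$ is a coadmissible $\calR^+$-module and every $M_x$ is free, then $M$ is free of finite rank.
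\end{theo}

This is the combination of the corollary on page 128 of \cite{Lut77}, proposition 2 on page 87 of \cite{Gru68} and the main theorem of \cite{Bar81}. See remark 5.7 of \cite{Ber13}, where the hypothesis $h \leq 2$ serves to show that reflexive modules are locally free.

If $n=hk+j$ with $k \geq 1$ and $0 \leq j \leq h-1$, let
\[ z_n=[p^{k-1}](Y_j)^{q-1}, \qquad E_n=p+z_n, \qquad s_n=p^{n-h}(q-1). \]
The polynomial $E_n$ is the minimal polynomial $Q_k(Y_j)$ of the torsion points of exact order $p^k$. We have $\phi_q(z_n)=z_{n+h}$, and $E_n$ is a unit of $\calR^I$ if and only if $s_n \notin I$. Let $\lambda_j=\log_{\LT}(Y_j)/Y_j$, which is the product of the $E_n/p$ for $n \equiv j \bmod h$, and let $\lambda=\lambda_0 \cdots \lambda_{h-1}$.

For a point $x$, let $J(x)$ be the set of $n \geq h$ such that $E_n \in x$. It has at most one element in each class modulo $h$. Conversely, every set of integers $\geq h$ with this property is $J(x)$ for some point of the polydisk. Since the $Q_k$ are separable, the $E_n$ with $n \in J(x)$ are part of a regular system of parameters of $\OO_x$. If $0 \notin I$, then $J(x)$ has at most one element, because $E_n \in x$ then implies $\vp(Y_0(x))=1/s_n$. The $E_n$ are therefore pairwise comaximal in $\calR^I$ when $0 \notin I$.

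Let $D$ be a filtered $\phi_q$-module. Extend the family $\Fil_0,\hdots,\Fil_{h-1}$ to all integer indices by the rule $\Fil_{n-h}=\phi_q(\Fil_n)$, and put $\calF_n=\Fil_{-n}$. We then have
\[ \calF_{n+h}=\phi_q(\calF_n). \]
Let $a_{n,1} \leq \cdots \leq a_{n,d}$ be the jumps of $\calF_n$, counted with multiplicities; they only depend on $n \bmod h$. A basis $e_1,\hdots,e_d$ of $D$ is \emph{adapted} to $\calF_n$ if each $\calF_n^a$ is spanned by the $e_i$ such that $a_{n,i} \geq a$.

The module $\mfont^+(D)$ is the set of $y \in \calR^+[1/\lambda] \otimes_F D$ with the following property: for every $n \geq h$, the $i$-th coordinate of $y$ in a basis adapted to $\calF_n$ has order $\geq -a_{n,i}$ along $E_n=0$. This is definition 5.2 of \cite{Ber13}, since by theorem 3.6 of ibid., the order of $f$ along $E_n=0$ is the valuation of $\iota_n(f)$ in $\bdr$. (The twist of the filtrations by $\phi_q$ is needed for the compatibility with Frobenius. In \S 5 of ibid., it appears through the action of $\phi_q^{-k}$ in the definition of $N_j^+$.)

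By theorem 5.3 of \cite{Ber13} and its proof, $\mfont^+(D)$ is coadmissible, and its sections over a closed polydisk are defined by the same conditions. Write $\mfont(D)^I=\calR^I \otimes_{\calR^+} \mfont^+(D)$. If $N \geq a_{n,d}$ for all $n$, and if $I$ is compact, then
\begin{equation}\label{kernel}
\lambda^N \cdot \mfont(D)^I = \ker \Big( \calR^I \otimes_F D \to \bigoplus_{n \geq h} \bigoplus_{i=1}^d \calR^I / E_n^{N-a_{n,i}} \Big),
\end{equation}
where the component of index $(n,i)$ is the $i$-th coordinate in a basis adapted to $\calF_n$. The sum has finitely many nonzero terms. By flat base change, \eqref{kernel} passes from closed polydisks to all compact $I$, and to the rings $\OO_x$. In particular, if all the $E_{n'}$ with $n' \neq n$ are units of $\calR^I$ (or of $\OO_x$), and if $(e_i)_i$ is adapted to $\calF_n$, then $(E_n^{-a_{n,i}} e_i)_i$ is a basis of $\mfont(D)^I$ (or of $\mfont(D)_x$).

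If $D' \subset D$ is stable under $\phi_q$, let $t_N(D')=\vp(\det(\phi_q|D'))$, and let $t_H(D')$ be the sum of the jumps of the $h$ filtrations induced on $D'$. We say that $D$ is weakly admissible if $t_N(D') \geq t_H(D')$ for all such $D'$, with equality for $D'=D$. By theorem A of \cite{CF00} and proposition 3.1.1.5 of \cite{BM02}, this holds if and only if there is an $F$-linear crystalline representation $V$ of $G_F$ such that
\[ \dcris(V)=\bigoplus_{j=0}^{h-1} \phi^j(D) \quad\text{and}\quad \calF_n^a = D \cap \phi^n(\Fil^a \dcris(V)), \]
as in example 5.1 of \cite{Ber13}.

\section{Rees modules}\label{secrees}

Let $\calG_1,\hdots,\calG_m$ be filtrations of an $F$-vector space $D$ of dimension $d$. For $i \in \ZZ^m$, put $D^i=\calG_1^{i_1} \cap \cdots \cap \calG_m^{i_m}$. The Rees module of the family is the multigraded module
\[ \Rees=\bigoplus_{i \in \ZZ^m} X^{-i} \cdot D^i \]
over $S=F[X_1,\hdots,X_m]$. It is finitely generated and torsion-free of rank $d$. Its Betti numbers are the integers $\beta_\ell=\dim_F \Tor_\ell^S(\Rees,F)$, where $F=S/(X_1,\hdots,X_m)$.

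These modules are classical in toric geometry. Item (1) below is Klyachko's criterion \cite{Kly90}, and Perling has described their resolutions in terms of arrangements of subspaces \cite{Per11}. We give direct proofs of the bounds that we need.

\begin{lemm}\label{betazero}
\begin{enumerate}
\item We have $\beta_0=d$ if and only if the $\calG_j$ are compatible. This is always the case if $m \leq 2$.
\item If $m \geq 2$, then $\beta_0 \leq \binom{d+m-2}{m-1}$, with equality for complete flags in general position.
\end{enumerate}
\end{lemm}

\begin{proof}
If $v \in D$ is nonzero, there is a largest $i(v) \in \ZZ^m$ such that $v \in D^{i(v)}$. Every homogeneous element of $\Rees$ is a multiple of some $X^{-i(v)}v$. Hence $\beta_0$ is the smallest cardinality of a set $\Sigma \subset D$ such that each $D^i$ is spanned by $\Sigma \cap D^i$. This implies (1), the compatibility of two filtrations being the Bruhat decomposition.

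The inequality in (2) holds if $m=2$ or $d=1$. In the other cases, choose a hyperplane $H$ that contains all the proper steps of $\calG_m$. Each $D^i$ is either an intersection of steps of $\calG_1,\hdots,\calG_{m-1}$, or an intersection of steps of the $m$ filtrations induced on $H$. By induction,
\[ \beta_0 \leq \binom{d+m-3}{m-2}+\binom{d+m-3}{m-1}=\binom{d+m-2}{m-1}. \]
For complete flags in general position, an intersection of steps whose codimensions add up to $d-1$ is a line, and it is zero if they add up to $d$ or more. This gives $\binom{d+m-2}{m-1}$ distinct lines, each of which contains a nonzero element of $\Sigma$.
\end{proof}

\begin{lemm}\label{betahigh}
\begin{enumerate}
\item We have $\beta_\ell \leq 2^m d^{m+1}$ for all $\ell$.
\item We have $\beta_\ell=0$ if $\ell \geq d$, and also if $\ell \geq \max(1,m-1)$.
\item For the filtrations defined by $\ell+2$ hyperplanes in general position in $F^{\ell+1}$, we have $\beta_\ell \neq 0$.
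\end{enumerate}
\end{lemm}

\begin{proof}
If $U_1,\hdots,U_m$ are subspaces of a space $U$, let $K=K(U;U_1,\hdots,U_m)$ be the complex whose term of degree $\ell$ is $\oplus_{|T|=\ell} \cap_{j \in T} U_j$, where $T \subset \{1,\hdots,m\}$, the differentials being alternating sums of inclusions. The Koszul complex of $\Rees$ is the direct sum over $i \in \ZZ^m$ of these complexes, for $U=D^i$ and $U_j=D^i \cap \calG_j^{i_j+1}$.

The complex $K$ is the cone of the inclusion of $K''=K(U_m;U_1 \cap U_m,\hdots,U_{m-1} \cap U_m)$ into $K'=K(U;U_1,\hdots,U_{m-1})$. We therefore have exact sequences
\[ H_\ell(K') \to H_\ell(K) \to H_{\ell-1}(K'') \to H_{\ell-1}(K'). \]
Moreover, $K$ is acyclic if $U_m=U$, and by symmetry if $U_j=U$ for some $j$. An index $i$ can thus only contribute to $\beta_\ell$ if each $i_j$ is a jump of $\calG_j$. This implies (1).

We have $H_\ell(K)=0$ for $\ell \geq \dim U$. This is clear for $m=0$, and follows by induction on $m$ from the exact sequence, since we may assume that $\dim U_m<\dim U$. If $m \leq 2$, then $K$ is exact in positive degrees. The exact sequence then shows by induction that $H_\ell(K)=0$ for $\ell \geq \max(1,m-1)$. This proves (2).

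For (3), take $U=F^{\ell+1}$ and let the $U_j$ be the given hyperplanes. If $\ell=0$, then $H_0(K)=F$. If $\ell \geq 1$, we may assume that $U_1,\hdots,U_{\ell+1}$ are the coordinate hyperplanes. The complex $K'$ is then a direct sum indexed by the coordinate lines. It is acyclic, since each of these lines lies in a coordinate hyperplane. Hence $H_\ell(K)=H_{\ell-1}(K'')$, which is nonzero by induction.
\end{proof}

\section{The structure of $\mfont^+(D)$}\label{secgen}

In this section, all points belong to the polydisk. For a point $x$, let $\beta_\ell(x)$ be the Betti numbers of the Rees module of the family $\{\calF_n\}_{n \in J(x)}$.

\begin{prop}\label{local}
The integers $\beta_\ell(x)$ are the ranks of the terms of a minimal free resolution of the $\OO_x$-module $\mfont^+(D)_x$.
\end{prop}

\begin{proof}
Let $S=F[\{X_n\}_{n \in J(x)}]$, and let $S \to \OO_x$ be given by $X_n \mapsto E_n$. This map is flat, since the $E_n$ are part of a regular system of parameters. The module $(\prod_n X_n)^N \cdot \Rees$ is the kernel of the map $S \otimes_F D \to \oplus_{n,i} S/X_n^{N-a_{n,i}}$ defined as in \eqref{kernel}. Since $\lambda$ is a unit times $\prod_{n \in J(x)} E_n$ in $\OO_x$, we get $\mfont^+(D)_x=\OO_x \otimes_S \Rees$. A minimal graded free resolution of $\Rees$ remains exact after this base change, and it remains minimal because the $E_n$ belong to $x$.
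\end{proof}

In order to pass from local to global generators, we adapt Forster's argument \cite{For64}, replacing prime avoidance by Baire's theorem. Let $M$ be a coadmissible $\calR^+$-module. If $I=[0;s_n]$ and $\mathfrak{p}$ is a prime ideal of $\calR^I$, let $\mu_{\mathfrak{p}}(M)$ be the minimal number of generators of $(M^I)_{\mathfrak{p}}$. Let $b(M)$ be the supremum of $\mu_{\mathfrak{p}}(M)+\dim \calR^I/\mathfrak{p}$, over all $n$ and all $\mathfrak{p}$ in the support of $M^I$, with $b(0)=0$.

\begin{lemm}\label{forster}
If $b(M)$ is finite, then $M$ is generated by $b(M)$ elements.
\end{lemm}

\begin{proof}
Let $b=b(M)$. If $b=0$, then $M=0$. By induction, it is enough to find $y \in M$ such that $b(M/\calR^+ y)<b$ when $b \geq 1$.

Let $\mathfrak{p}$ be a prime at which the supremum is attained, and let $k=\mu_{\mathfrak{p}}(M)$. Then $\mathfrak{p}$ is a minimal element of the closed subset $\{\mu \geq k\}$ of $\mathrm{Spec}\,\calR^I$. There are therefore finitely many such primes for each $n$, and countably many in all. Since $\calR^I$ is a Jacobson ring, we can choose for each of them a point $x \supset \mathfrak{p}$ with $\mu_x(M)=k$.

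The map $M \to M^I/xM^I$ is continuous with dense image, so its kernel is a proper closed subspace of $M$. By Baire's theorem, some $y \in M$ lies in none of these kernels. For each $\mathfrak{p}$ as above, we then have $\mu_{\mathfrak{p}}(M/\calR^+ y) \leq \mu_x(M/\calR^+ y)=k-1$.
\end{proof}

\begin{proof}[Proof of theorem A]
Let $M=\mfont^+(D)$. By proposition \ref{local} and lemma \ref{betahigh}, the Betti numbers of the $M_x$ are bounded independently of $x$, and vanish in degrees greater than $e=\min(h-2,d-1)$. By lemma \ref{forster}, there is a surjection $(\calR^+)^b \to M$. Its kernel is coadmissible, and its local Betti numbers are again bounded, by the long exact sequence of $\Tor$. We can therefore repeat the argument. The $e$-th syzygy module that we obtain is free at every point, hence free by theorem \ref{bundles}. This proves (2).

By proposition \ref{local} and lemma \ref{betazero}, all the $M_x$ are free if and only if $\calF_{n_0},\hdots,\calF_{n_{h-1}}$ are compatible whenever $n_j \geq h$ and $n_j \equiv j \bmod h$. This is the condition in (3), since compatibility is not affected by applying the same power of $\phi_q$ to all the filtrations. If it holds, then $M$ is free by theorem \ref{bundles}. If $M$ is flat, then each $M_x$ is free, so that it holds. This proves (3).

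We now prove (1). Put $c_m=\binom{d+m-2}{m-1}$. If $h=2$ or $d=1$, then $M$ is free of rank $d=c_h$, so we assume that $h \geq 3$ and $d \geq 2$. Let $\mathfrak{p}$ be a prime of $\calR^I$ that contains exactly $m$ of the $E_n$. We have $\dim \calR^I/\mathfrak{p} \leq h-m$, and there is a point $x \supset \mathfrak{p}$ with $|J(x)|=m$. Lemma \ref{betazero} gives
\[ \mu_{\mathfrak{p}}(M)+\dim \calR^I/\mathfrak{p} \leq \begin{cases} d+h & \text{if } m \leq 2, \\ c_m+h-m & \text{if } m \geq 3. \end{cases} \]
We have $c_m+h-m \leq c_h$, because the sequence $(c_m)_m$ is strictly increasing. If $d \geq 3$, then we also have $d+h \leq \binom{d+h-2}{2} \leq c_h$, and (1) follows from lemma \ref{forster}.

If $d=2$, then $c_h=h$, and we use a classical argument of Serre. By (2), $M$ has a finite free resolution of length one. The module $\calE=\Ext^1_{\calR^+}(M,\calR^+)$ is therefore finitely presented, and $\calE_x=\Ext^1_{\OO_x}(M_x,\OO_x)$ is generated by $\beta_1(x)=\beta_0(x)-2$ elements. This number is $0$ if $m \leq 2$, and is at most $m-2$ otherwise. Hence $b(\calE) \leq h-2$, and $\calE$ is generated by $h-2$ elements. These define an extension
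\[ 0 \to (\calR^+)^{h-2} \to P \to M \to 0 \]
such that $\Ext^1_{\calR^+}(P,\calR^+)=0$. The module $P$ has a finite free resolution of length one, which must then split. By theorem \ref{bundles}, $P$ is free of rank $h$. This finishes the proof of (1).

Finally, we show that the bounds are attained. Any filtrations $\calF_h,\hdots,\calF_{2h-1}$ of $F^d$ occur in a weakly admissible $D$. Indeed, identify $F^d$ with $F(p^{1/d})$, and let $\phi_q$ be the multiplication by a generator of this field whose valuation is $t_H(D)/d$. Such an element exists because the generators are dense, and $D$ then has no nontrivial stable subspace. For (1), take $h$ complete flags in general position. For (2), take $e+2$ of the filtrations to be the direct sums of those of lemma \ref{betahigh}(3) on $F^{e+1}$ with the trivial filtration of $F^{d-e-1}$. In the first case $\beta_0(x)=c_h$ for some $x$, and in the second case $\beta_e(x) \neq 0$ for some $x$.
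\end{proof}

\begin{coro}\label{nowach}
Let $\mathfrak{S}=\OO_F\dcroc{Y_0,\hdots,Y_{h-1}}$. If $\mfont^+(D) \simeq \calR^+ \otimes_{\mathfrak{S}} \mathfrak{M}$ for some finitely generated $\mathfrak{S}$-module $\mathfrak{M}$, then $\mfont^+(D)$ is free.
\end{coro}

\begin{proof}
Choose $g \in \mathfrak{S} \setminus p\mathfrak{S}$ such that $\mathfrak{M}[1/pg]$ is free. If $\mfont^+(D)$ is not free, then some family $\calF_{n_0},\hdots,\calF_{n_{h-1}}$ as above is not compatible. The same then holds for $\{\calF_{n_j+hk}\}_j$, for every $k \geq 0$. Hence $g$ vanishes at all the common zeros of the $h$ polynomials $E_{n_j+hk}$. The quotient of $\mathfrak{S}$ by these polynomials is reduced and is finite free over $\OO_F$, so that $g$ belongs to the ideal that they generate. This gives $g \in (p,Y_0^{q^k},\hdots,Y_{h-1}^{q^k})$ for all $k$, which is a contradiction.
\end{proof}

\section{A basis of $\mfont(D)$}\label{secfree}

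Over the Robba ring, the divisors $E_n=0$ are disjoint, and this allows us to interpolate the adapted bases. Identify $D$ with $F^d$, and let $s=s_h$. Let $\Delta$ be the diagonal matrix whose $i$-th entry is $\prod_{j=0}^{h-1} \lambda_j^{-a_{j,i}}$. The following result implies theorem B.

\begin{theo}\label{basis}
There exists $g \in \SL_d(\calR^{[s;+\infty[})$ such that the columns of $g \cdot \Delta$ form a basis of $\mfont(D)^{[s;+\infty[}$.
\end{theo}

\begin{proof}
Let $k \geq 1$ be at least the width of $D$. The $E_n$ are pairwise comaximal in $\calR^I$ for each compact $I \subset [s;+\infty[$. Any sequence $(c_n)_{n \geq h}$ of elements of $F$ therefore defines an element of the coadmissible module $\calR^{[s;+\infty[}/\lambda^k$. In other words, there exists $f \in \calR^{[s;+\infty[}$ such that $f \equiv c_n \bmod E_n^k$ for all $n \geq h$.

For each $n \geq h$, choose $g_n \in \SL_d(F)$ whose columns are adapted to $\calF_n$. Every element of $\SL_d(F)$ is a product of a bounded number of elementary matrices. By inserting identity matrices, we can write all the $g_n$ as products of the same length, in which the positions of the off-diagonal entries do not depend on $n$. Interpolating each of these entries, we get $g \in \SL_d(\calR^{[s;+\infty[})$ such that $g \equiv g_n \bmod E_n^k$ for all $n$.

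The module $\mfont(D)^{[s;+\infty[}$ is finitely presented by theorem A (if $h=1$, it is free by \cite{Ber13}). It is therefore coadmissible, and it is enough to check that $g\Delta$ is a basis at each point $x$. This is clear if $J(x)$ is empty. If $J(x)=\{n\}$, then $g_n\Delta$ is a basis of $\mfont(D)_x$. The matrix $\Delta^{-1}g_n^{-1}g\Delta$ has determinant $1$, and it has entries in $\OO_x$ by the choice of $k$.
\end{proof}

\section{A criterion for \'etaleness}\label{secframe}

The successive approximation carried out in this section is modeled on Kedlaya's (see lemma 6.1.1 of \cite{Ked05}). We glue along $h$ circles in each fundamental domain of $\phi_q$, and we keep track of the constants.

Let $r_n=3s_n/2$ and $I_n=[r_{n-1};r_n]$. We have $r_{n-1}<s_n<r_n$, so that $E_{n'}$ is a unit of $\calR^{I_n}$ for $n' \neq n$. Write $W_n=W(\cdot,r_n)$, and let $\OO_n$ be the ring of elements of $\calR^{[r_n;r_n]}$ whose coefficients are in $\OO_F$. It is complete for $W_n$. If $c \in \OO_F$ and $r \geq r_n$, then
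\begin{equation}\label{integral}
\vp(c)+w(\nu)/r \geq (r_n/r) \cdot (\vp(c)+w(\nu)/r_n).
\end{equation}
Hence $\OO_n \subset \calR^{[r_n;+\infty[}$, and $\OO^\dagger(Y)$ is the increasing union of the $\OO_n$.

We have $\phi_q(Y_j)=Y_j^q(1+pY_j^{1-q})$. For large $r$, this implies that $W(\phi_q(f),qr)=W(f,r)$. For large $n$, it implies that $\phi_q$ maps $\calR^{I_n}$ to $\calR^{I_{n+h}}$ and $\OO_n$ to $\OO_{n+h}$. All the families below are indexed by $n \geq n_0$ with $n_0$ large enough. We call such a family $(X_n)_n$ \emph{periodic} if $X_{n+h}=\phi_q(X_n)$ for all $n$.

Given $n$ and $v>0$, let $\tau$ be the projection of $\calR^{[r_n;r_n]}$ that retains only the monomials $Y^\nu$ such that $w(\nu)/r_n \geq v+1$. If $\tau(f)=f$, then $f \in \calR^{I_n}$ and $W(f,r) \geq W_n(f)$ for all $r \in I_n$. Since $r_{n-1}=r_n/p$, we have in addition
\begin{equation}\label{gain}
W_{n-1}(f) \geq W_n(f)+(p-1)(v+1).
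\end{equation}

\begin{lemm}\label{factor}
If $\eps$ is a square matrix over $\calR^{[r_n;r_n]}$ with $W_n(\eps) \geq v$, then we can write $1+\eps=(1+\eps^-)(1+\eps^+)$, where $W_n(\eps^{\pm}) \geq v$, the matrix $\eps^-$ has entries in $\OO_n$, $\tau(\eps^+)=\eps^+$, and $W_n(\eps^+-\tau(\eps)) \geq 2v$.
\end{lemm}

\begin{proof}
If $W_n(f) \geq v$, then the coefficients of $f-\tau(f)$ have valuation $>-1$, so that $f-\tau(f) \in \OO_n$. Let $\eta_0=\eps$, and define $\eta_k$ inductively by
\[ 1+\eta_k=(1+\eta_k-\tau(\eta_k)) \cdot (1+\eta_{k+1}) \cdot (1+\tau(\eta_k)). \]
We have $W_n(\eta_k) \geq 2^k v$. The product of the left-hand factors and the product of the right-hand factors therefore converge. They have the required form, because $\OO_n$ and the image of $\tau$ are closed, and stable under sums and products.
\end{proof}

Let $M$ be a free $\calR^{[s;+\infty[}$-module of rank $d$, with a semilinear map $\phi_q : M \to M^{[qs;+\infty[}$ that takes bases to bases. This applies to $\mfont(D)^{[s;+\infty[}$ for large $s$, by theorem \ref{basis} and theorem 6.7 of \cite{Ber13}. We write bases as row vectors. A \emph{frame} of $M$ is a periodic family $(b_n)_n$, where $b_n$ is a basis of $M^{I_n}$. Its transition matrices are the $T_n \in \GL_d(\calR^{[r_n;r_n]})$ such that $b_n=b_{n+1}T_n$.

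Fix a periodic family of matrices $P_n \in \GL_d(\OO_{n-1})$, and a constant $\kappa$ such that
\[ W_{n-1}(P_n)+W_{n-1}(P_n^{-1}) \geq -\kappa \quad\text{for all } n. \]

\begin{defi}\label{deferror}
A frame has \emph{precision} $v>0$ if $T_n=(1+\eps_n)G_nP_n$ for some periodic families $(\eps_n)_n$ and $(G_n)_n$, with $W_n(\eps_n) \geq v$, $G_n \in \GL_d(\OO_n)$ and $W_n(G_n^{\pm 1}) \geq 0$.
\end{defi}

A frame of precision $v$ can be \emph{corrected} as follows. For $n_0 \leq n<n_0+h$, lemma \ref{factor} gives
\[ 1+G_n^{-1}\eps_nG_n=(1+\eps_n^-)(1+\eps_n^+). \]
Extend the $\eps_n^{\pm}$ to periodic families, so that this equality holds for all $n$. The matrix $U_n=P_n^{-1}(1+\eps_n^+)P_n$ belongs to $\GL_d(\calR^{I_n})$, and $T_n=G_n(1+\eps_n^-)P_nU_n$. The corrected frame is $b'_n=b_nU_n^{-1}$. Its transition matrices are $U_{n+1}T_nU_n^{-1}=(1+\eps'_n)G'_nP_n$, where
\[ G'_n=G_n(1+\eps_n^-) \quad\text{and}\quad \eps'_n=P_{n+1}^{-1}\eps_{n+1}^+P_{n+1}. \]
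By \eqref{gain} and periodicity, we have
\begin{equation}\label{newprec}
W_n(\eps'_n) \geq v+(p-1)(v+1)-\kappa.
\end{equation}

\begin{prop}\label{criterion}
If $M$ has a frame of precision $v>0$, with $(p-1)(v+1)>\kappa$, then $\calR(Y) \otimes M$ is \'etale.
\end{prop}

\begin{proof}
We correct the frame repeatedly. By \eqref{newprec}, the precision tends to $+\infty$. For each $n$, the successive matrices $U_n$ therefore tend to $1$ in $\GL_d(\calR^{I_n})$, and the successive $G_n$ converge in $\GL_d(\OO_n)$. In the limit, we get a frame $(b_n)_n$ such that $T_n \in \GL_d(\OO_n)$ for all $n$.

For each $n$, the family $b_nT_{n-1} \cdots T_{n_0}$ is a basis of $M^{I_n}$, and two consecutive such bases agree over the common endpoint of their intervals. Their matrices in a fixed basis of $M$ are thus all given by the same Laurent series, and so are the inverses of these matrices. They come from a basis $b$ of $M^{[r_{n_0-1};+\infty[}$. Over $I_{n_0+h}$, we have
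\[ \phi_q(b)=b_{n_0+h}=b \cdot (T_{n_0+h-1} \cdots T_{n_0})^{-1}. \]
The matrix of $\phi_q$ in the basis $b$ therefore belongs to $\GL_d(\OO^\dagger(Y))$.
\end{proof}

\begin{coro}\label{extension}
Let $D' \subset D$ be stable under $\phi_q$, and give $D'$ and $D''=D/D'$ the induced filtrations. If $\mfont(D')$ and $\mfont(D'')$ are \'etale, then so is $\mfont(D)$.
\end{coro}

\begin{proof}
An \'etale module has a frame such that $T_n$ is invertible over $\OO_{n-1}$ for all $n$. Indeed, if $b$ is a basis as in the definition and $n_0$ is large, we can take $b_n=\phi_q^k(b)$ for $n_0+hk \leq n<n_0+h(k+1)$. Choose such frames $(b'_n)_n$ and $(b''_n)_n$ for $\mfont(D')$ and $\mfont(D'')$.

An adapted basis of $D'$ and a suitable lift of an adapted basis of $D''$ form, up to order, an adapted basis of $D$. The sequence $0 \to \mfont(D')^{I_n} \to \mfont(D)^{I_n} \to \mfont(D'')^{I_n} \to 0$ is therefore exact. Lift $b''_n$ for $n_0 \leq n<n_0+h$, and extend by periodicity. We get a frame of $\mfont(D)$ whose transition matrices are
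\[ \begin{pmatrix} T'_n & C_n \\ 0 & T''_n \end{pmatrix} = \begin{pmatrix} 1 & C_n(T''_n)^{-1} \\ 0 & 1 \end{pmatrix} \begin{pmatrix} T'_n & 0 \\ 0 & T''_n \end{pmatrix}. \]
Take $G_n=1$, and let $P_n$ be the last matrix. Multiplying all the lifts by $p^c$ multiplies $C_n$ by $p^c$ and does not change $P_n$. If $c$ is large, proposition \ref{criterion} applies.
\end{proof}

\section{Filtered $\phi_q$-modules of small width}\label{secsmall}

We now prove (2) of theorem C. The initial frame comes from a strongly divisible lattice.

\begin{lemm}\label{lattices}
If $D$ is weakly admissible, then there are $\OO_F$-lattices $\Lambda_n$ of $D$, for $n \in \ZZ$, such that $\Lambda_{n+h}=\phi_q(\Lambda_n)$ and $\Lambda_n=\sum_a p^{-a}(\calF_n^a \cap \Lambda_{n+1})$.
\end{lemm}

\begin{proof}
Let $V$ correspond to $D$. For a lattice $L$ of $\dcris(V)$, put $\Theta(L)=\sum_a p^{-a}\phi(\Fil^a \cap L)$. By Laffaille's theorem (theorem 3.2 of \cite{Laf80}), there is a lattice $L_0$ such that $\Theta(L_0)=L_0$. Let $L=\sum_\zeta \zeta L_0$, where $\zeta$ runs through the $(q-1)$-th roots of unity of the field of coefficients. We have $\Theta(\zeta L_0)=\zeta L_0$, so that $\Theta(L) \supset L$. These two lattices have the same volume because $t_N=t_H$, and hence $\Theta(L)=L$.

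The lattice $L$ is an $\OO_F \otimes_{\ZZ_p} \OO_F$-module, so that it is the direct sum of the $L \cap \phi^j(D)$. Applying $\phi^{n-1}$ to the equality $L=\Theta(L)$, we see that we can take $\Lambda_n=\phi^{n-1}(L) \cap D$.
\end{proof}

Assume that $D$ is weakly admissible, of width $a$. For an element $z$, denote by $z^{a_n}$ the diagonal matrix with entries $z^{a_{n,1}},\hdots,z^{a_{n,d}}$. Choose a periodic family $(e'_n)_n$, where $e'_n$ is a basis of $\Lambda_{n+1}$ that is adapted to $\calF_n$. By lemma \ref{lattices}, $e_n=e'_n \cdot p^{-a_n}$ is a basis of $\Lambda_n$. There are therefore matrices $A_n=A_{n+h} \in \GL_d(\OO_F)$ such that
\begin{equation}\label{defan}
e_n \cdot p^{a_n}=e_{n+1}A_n.
\end{equation}
The bases $b_n=e_n \cdot (E_n/p)^{-a_n}$ form a frame of $\mfont(D)$. Its transition matrices are $T_n=(E_{n+1}/p)^{a_{n+1}}A_nE_n^{-a_n}=(1+\eps_n)G_nP_n$, where
\[ 1+\eps_n=(1+z_{n+1}/p)^{a_{n+1}}, \qquad G_n=A_n(1+p/z_n)^{-a_n}, \qquad P_n=z_n^{-a_n}. \]

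The polynomial $z_n$ is monic with integral coefficients, and is a product of powers of $Y_j$ and of $E_{n-h},E_{n-2h},\hdots$, where $j \equiv n \bmod h$. Its leading term is therefore dominant for $r>s_{n-h}$. It follows that $z_n$ is a unit of $\OO_{n-1}$, and that $W(z_n,r)=s_n/r$ for $r \geq r_{n-1}$. Let $v=2p/3-1$, which is positive. We have
\[ W_n(z_{n+1}/p)=v, \qquad W_n(p/z_n)=1/3, \qquad W_{n-1}(z_n)=v+1. \]
Our frame thus has precision $v$, and we can take $\kappa=a(v+1)$. Proposition \ref{criterion} now gives the following.

\begin{prop}\label{strict}
If $D$ is weakly admissible and of width $<p-1$, then $\mfont(D)$ is \'etale.
\end{prop}

If $a=p-1$, then \eqref{newprec} only says that a correction preserves the precision $v$. As in the theory of Fontaine and Laffaille \cite{FL82}, a nilpotence condition takes care of this limit case. Let $c=\sum_{j=0}^{h-1} a_{j,1}$ be the sum of the smallest jumps.

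\begin{prop}\label{limit}
If $D$ is weakly admissible and of width $p-1$, and if $\phi_q$ has no eigenvalue of valuation $c$, then $\mfont(D)$ is \'etale.
\end{prop}

\begin{proof}
Let $\Pi_n$ be the diagonal idempotent matrix whose $i$-th entry is $1$ if and only if $a_{n,i}=a_{n,1}$. By \eqref{defan}, we have $e_{n+1}=e_n \cdot p^{a_n}A_n^{-1}$. Since $\phi_q(e_n)=e_{n+h}$, the matrix of $p^{-c}\phi_q$ in the basis $e_n$ is integral, and is congruent modulo $p$ to $\Pi_nA_n^{-1} \cdots \Pi_{n+h-1}A_{n+h-1}^{-1}$. By hypothesis, it is nilpotent modulo $p$. For all $n$, we therefore have
\begin{equation}\label{nilpotent}
\Pi_{n+1}A_{n+1}^{-1} \cdots \Pi_{n+hd}A_{n+hd}^{-1} \equiv 0 \bmod p.
\end{equation}

We correct the frame $hd$ times, always with the same value of $v$. The conditions $W_n(\eps_n) \geq v$ and $W_n(G_n-A_n)>0$ are preserved. We claim that at each correction, and for each row vector $u \in \OO_F^d$,
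\begin{equation}\label{claim}
W_n(u\Pi_nA_n^{-1}\eps_n)>v \implies W_{n-1}(uP_n^{-1}\eps_n^+P_n)>v.
\end{equation}
By periodicity, we may assume that $n_0 \leq n<n_0+h$. The hypothesis of \eqref{claim} implies that $W_n(u\Pi_nG_n^{-1}\eps_nG_n)>v$. Since $W_n(\eps_n^+-\tau(G_n^{-1}\eps_nG_n)) \geq 2v$, it follows that $W_n(u\Pi_n\eps_n^+)>v$. Write
\[ uP_n^{-1}\eps_n^+P_n = z_n^{a_{n,1}} \cdot (u\Pi_n\eps_n^+) \cdot z_n^{-a_n} + u(1-\Pi_n)z_n^{a_n} \cdot \eps_n^+ \cdot z_n^{-a_n}. \]
By \eqref{gain}, the valuation $W_{n-1}$ of the first term is at least
\[ (a_{n,1}-a_{n,d})(v+1)+W_n(u\Pi_n\eps_n^+)+(p-1)(v+1), \]
and that of the second term is at least
\[ (a_{n,1}+1-a_{n,d})(v+1)+v+(p-1)(v+1). \]
Both numbers are $>v$, because $a_{n,d}-a_{n,1} \leq p-1$. This proves \eqref{claim}.

Recall that $P_n^{-1}\eps_n^+P_n=\eps'_{n-1}$. Let $(\eps_n)_n$ now denote the initial family, and $(\widetilde{\eps}_n)_n$ the one obtained after the $hd$ corrections. Applying \eqref{claim} $hd$ times, we find that $W_n(u\widetilde{\eps}_n)>v$ as soon as
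\[ W_{n+hd}(u \cdot \Pi_{n+1}A_{n+1}^{-1} \cdots \Pi_{n+hd}A_{n+hd}^{-1} \cdot \eps_{n+hd})>v. \]
This holds for all $u$ and all $n$ by \eqref{nilpotent}. By periodicity, the new frame has some precision $v'>v$. Since $(p-1)(v'+1)>\kappa$, proposition \ref{criterion} applies.
\end{proof}

\begin{theo}\label{small}
If $D$ is weakly admissible and of width at most $p-1$, then $\mfont(D)$ is \'etale.
\end{theo}

\begin{proof}
We use induction on $d$. If $D$ has a stable subspace $D' \neq 0,D$ such that $t_N(D')=t_H(D')$, then $D'$ and $D/D'$ are weakly admissible and of width at most $p-1$, and we conclude by corollary \ref{extension}.

Assume that there is no such subspace. By proposition \ref{strict}, we may also assume that the width is $p-1$. Let $D'$ be the largest stable subspace on which all the eigenvalues of $\phi_q$ have valuation $c$. We have
\[ t_N(D')=c \cdot \dim D' \leq t_H(D') \leq t_N(D'), \]
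so that $D'=0$ or $D'=D$. In the second case $t_H(D)=cd$, which would force the width to be $0$. Hence $D'=0$, and proposition \ref{limit} applies.
\end{proof}

\section{Specializations to $\btrig$}\label{secspec}

The embedding of $\calR(Y)$ in $\btrig$ that is used in \cite{Ber13} is one of many maps between these rings that commute with $\phi_q$. An \'etale module remains \'etale under each of them, and this leads to the other two items of theorem C.

Let $\etplus=\varprojlim_{x \mapsto x^q} \OO_{\Cp}/p$, with its valuation $\ve$, and let $\atplus=W(\etplus)$. Every $y \in \etplus$ has a unique lift $\{y\} \in \atplus$ such that $\phi_q(\{y\})=[p](\{y\})$; see \S 1 of \cite{Ber13}. Let $\varpi$ be a nonzero element of the maximal ideal of $\etplus$. On $\atplus[1/p,1/[\varpi]]$, we have the valuations
\[ V\Big(\sum_k p^k[x_k],r\Big)=\inf_k \left( k+\ve(x_k)/r \right). \]
For compact $I \subset {]0;+\infty[}$, let $\bt^I$ be the completion for the $V(\cdot,r)$ with $r \in I$, and let $\btrig=\cup_r \varprojlim_{r'} \bt^{[r;r']}$. We use the following standard facts (chapter 1 of \cite{FF18}). The rings $\bt^I$ are domains, and $V(\phi_q(x),qr)=V(x,r)$. If $x \neq 0$, then $V(x,r)$ is a finite and concave function of $1/r$.

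Let $y_0,\hdots,y_{h-1}$ be nonzero elements of the maximal ideal of $\etplus$ such that $\ve(y_j)=p^j\ve(y_0)$. We rescale $\ve$ so that $\ve(y_0)=1$. Since $\{y_j\} \equiv [y_j] \bmod p$, we have $V(\{y_j\}/[y_j]-1,r)>0$ for $r \geq q$. The substitution $Y_j \mapsto \{y_j\}$ therefore defines maps $\spe : \calR^I \to \bt^I$ for $I \subset [q;+\infty[$, such that $V(\spe(f),r) \geq W(f,r)$. We call the resulting map $\spe : \calR(Y) \to \btrig$ a \emph{specialization}. It commutes with $\phi_q$. Each $\spe(E_n)$ is nonzero, being congruent modulo $p$ to a power of some $y_j$, and hence $\spe(\lambda) \neq 0$. By theorem \ref{basis}, we can view $\btrig \otimes_{\spe} \mfont(D)$ as a submodule of $\btrig[1/\spe(\lambda)] \otimes_F D$.

\begin{lemm}\label{eigen}
Let $M$ be an \'etale $\phi_q$-module over $\calR(Y)$, and let $\spe$ be a specialization. If $\delta \in \btrig \otimes_{\spe} M$ is nonzero and $\phi_q^k(\delta)=\gamma\delta$, with $k \geq 1$ and $\gamma \in F^\times$, then $\vp(\gamma) \geq 0$.
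\end{lemm}

\begin{proof}
Choose a basis in which the matrix $P$ of $\phi_q^k$ has entries in $\OO^\dagger(Y)$. By \eqref{integral}, there is a constant $C$ such that $W(P,r) \geq -C/r$ for large $r$. The column $X$ of the coordinates of $\delta$ satisfies $\gamma X=\spe(P)\phi_q^k(X)$. For large $r$, we get
\[ V(X,q^kr) \geq V(X,r)-\vp(\gamma)-C/(q^kr). \]
If $\vp(\gamma)<0$, then $V(X,q^{kn}r) \to +\infty$ as $n \to +\infty$. This is impossible, since a finite concave function on a bounded interval is bounded above.
\end{proof}

\begin{prop}\label{converse}
If $\mfont(D)$ is \'etale, then $D$ is weakly admissible.
\end{prop}

\begin{proof}
Let $D' \subset D$ be a stable subspace of dimension $d' \geq 1$, let $e$ be a basis of $\det D'$, and let $b_j$ be the sum of the jumps of $\calF_j$ on $D'$. The $Y_j$ are units of $\calR(Y)$. By theorem \ref{basis}, the element $\delta=\prod_{j=0}^{h-1} \log_{\LT}(Y_j)^{-b_j} \cdot e$ is therefore a basis of $\det \mfont(D')$. We have $\phi_q(\delta)=\gamma\delta$, with $\vp(\gamma)=t_N(D')-t_H(D')$.

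Since $\mfont(D') \subset \mfont(D)$, the element $\delta$ belongs to the \'etale module $\wedge^{d'}\mfont(D)$. It remains nonzero under any specialization, so that $\vp(\gamma) \geq 0$ by lemma \ref{eigen}. If $D'=D$, the same argument applied to the dual of $\det \mfont(D)$ gives $\vp(\gamma) \leq 0$.
\end{proof}

It remains to prove (3) of theorem C. The next lemma provides the specialization that we use.

\begin{lemm}\label{untilt}
For every $e \geq 1$, there exists $y \in \etplus$ such that $p+\{y\}^{q-1}$ and $\{\varpi\}^e-p$ generate the same ideal of $\atplus$. We then have $(q-1)\ve(y)=e \cdot \ve(\varpi)$.
\end{lemm}

\begin{proof}
If $x$ is in the maximal ideal of $\etplus$, then the image $z$ of $\{x\}$ in $W(\Fpbar)$ is divisible by $p$ and satisfies $\phi_q(z)=pz+z^q$, so that $z=0$. The element $\xi=\{\varpi\}^e-p$ therefore has image $-p$ in $W(\Fpbar)$, and is primitive of degree one. By \S 2.2 of \cite{FF18}, $\atplus/\xi$ is the ring of integers of a complete algebraically closed extension $C$ of $F$, and the natural map $\etplus \to \varprojlim_{x \mapsto x^q} \OO_C/p$ is an isomorphism.

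Choose $\pi_1,\pi_2,\hdots$ in $C$ such that $p+\pi_1^{q-1}=0$ and $[p](\pi_{n+1})=\pi_n$, and let $y=(\overline{\pi}_1,\overline{\pi}_2,\hdots) \in \etplus$. We have $\{y\}=[p^n](\phi_q^{-n}\{y\})$, and the image of $\phi_q^{-n}\{y\}$ in $\OO_C$ is congruent to $\pi_{n+1}$ modulo $p$. The image of $\{y\}$ in $\OO_C$ is thus congruent to $\pi_1$ modulo $p^{n+1}$ for all $n$. Hence $\xi$ divides $p+\{y\}^{q-1}$. The quotient has image $-1$ in $W(\Fpbar)$, so that it is a unit. The last assertion follows by reduction modulo $p$.
\end{proof}

Assume from now on that $h \geq 2$. Let $\alpha=\log_{\LT}(p)$. It is a nonzero element of $F$, since the nonzero torsion points have valuation at most $1/(q-1)<1$. Let $\mu(T) \in F[T]$ be the characteristic polynomial of $\log_{\LT}(p^{1/p})$ in the extension $F(p^{1/p})/F$. It is monic of degree $p$.

Let $D_0$ be the dual of the space of polynomials of degree $\leq p$ in $F[T]$, and let $e_0,\hdots,e_p$ be the basis dual to $1,T,\hdots,T^p$. We make $D_0$ into a filtered $\phi_q$-module as follows.
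\begin{itemize}
\item We set $\phi_q(e_i)=p^{-i}e_i$.
\item The jumps of $\calF_h$ are $0,-1,\hdots,-p$, and $\calF_h^{-i}$ is the space of linear forms that vanish on the multiples of $(T-\alpha)^{i+1}$.
\item The jumps of $\calF_{h+1}$ are $0$ and $-1$, and $\calF_{h+1}^0$ is the hyperplane of linear forms that vanish on $\mu$.
\item The filtrations $\calF_{h+2},\hdots,\calF_{2h-1}$ have the single jump $0$.
\end{itemize}

\begin{lemm}\label{stable}
Let $L$ be a finite extension of $F$. If $D' \neq 0$ is a $\phi_q$-stable $L$-subspace of $L \otimes_F D_0$, then $t_N(D')-t_H(D') \geq 1$, with equality if $D'=L \otimes_F D_0$. Here determinants and multiplicities are taken over $L$.
\end{lemm}

\begin{proof}
The eigenvalues of $\phi_q$ are distinct, so that $D'$ is spanned by $\{e_i\}_{i \in \Sigma}$ for some $\Sigma \subset \{0,\hdots,p\}$. Let $k=p+1-|\Sigma|$. In characteristic zero, a nonzero polynomial with at most $k$ monomials has no nonzero root of multiplicity $\geq k$. The $k$ monomials $T^i$ with $i \notin \Sigma$ therefore form a basis of $L[T]/(T-\alpha)^k$. This means that $D' \cap (L \otimes \calF_h^{1-k})=0$, so that the jumps of $\calF_h$ on $D'$ are $-k,\hdots,-p$. We get
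\[ t_N(D')-t_H(D')=\Big( \sum_{i=k}^p i-\sum_{i \in \Sigma} i \Big)+\eta, \]
where $\eta=0$ if $D' \subset L \otimes \calF_{h+1}^0$, and $\eta=1$ otherwise. The term in parentheses is at least $1$, unless $\Sigma=\{k,\hdots,p\}$. In that case it is $0$, and $\eta=1$ because $e_p(\mu)=1$.
\end{proof}

\begin{lemm}\label{section}
There is a specialization such that $\btrig \otimes_{\spe} \mfont(D_0)$ contains a nonzero element $\delta$ with $\phi_q(\delta)=\delta$.
\end{lemm}

\begin{proof}
Let $y_0$ and $y_1$ be given by lemma \ref{untilt}, for $e=1$ and $e=p$ respectively. We have $\ve(y_1)=p \cdot \ve(y_0)$. Taking $y_j=y_0^{p^j}$ for $j \geq 2$, we get a specialization. Up to units of $\atplus$, it sends $E_h$ to $\{\varpi\}-p$ and $E_{h+1}$ to $\{\varpi\}^p-p$.

The series $f=\log_{\LT}(\{\varpi\})$ converges in every $\bt^I$, and $\phi_q(f)=pf$. The element
\[ \delta=\sum_{i=0}^p f^i \otimes e_i \in \bt^I \otimes_F D_0 \]
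is therefore fixed by $\phi_q$. As a linear form on polynomials, it is the evaluation at $f$.

Up to order, the basis dual to $\{(T-\alpha)^i\}_{0 \leq i \leq p}$ is adapted to $\calF_h$. In this basis, the coordinate of $\delta$ that corresponds to the jump $-i$ is $(f-\alpha)^i$. The function $\log_{\LT}(T)-\alpha$ is divisible by $T-p$ on the open unit disk, so that this coordinate is divisible by $\spe(E_h)^i$. Likewise, the basis dual to $1,T,\hdots,T^{p-1},\mu$ is adapted to $\calF_{h+1}$ up to order, and the coordinate of $\delta$ that corresponds to the jump $-1$ is $\mu(f)$. The function $\mu(\log_{\LT}(T))$ is divisible by $T^p-p$, so that $\mu(f)$ is divisible by $\spe(E_{h+1})$.

These divisibilities hold in every $\bt^I$. Applying the powers of $\phi_q$, we find that for all $n \geq h$, the $i$-th coordinate of $\delta$ in a basis adapted to $\calF_n$ is divisible by $\spe(E_n)^{-a_{n,i}}$.

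All the jumps are $\leq 0$, so we can take $N=0$ in \eqref{kernel}. If $0 \notin I$, then the $E_n$ are pairwise comaximal in $\calR^I$, and the sequence
\[ \mfont(D_0)^I \to \calR^I \otimes_F D_0 \to \bigoplus_{n,i} \calR^I/E_n^{-a_{n,i}} \to 0 \]
is exact. It remains exact after tensoring with $\bt^I$. Hence $\delta \in \bt^I \otimes_{\spe} \mfont(D_0)^I$ for all compact $I \subset [q;+\infty[$. The coordinates of $\delta$ in the basis of theorem \ref{basis} are unique, since $\bt^I$ is a domain. They are thus compatible as $I$ varies, and belong to $\btrig$.
\end{proof}

\begin{theo}\label{counter}
If $h \geq 2$, then there is a weakly admissible filtered $\phi_q$-module $D$, of width $p$ and dimension $(p+1)^2$, such that $\mfont(D)$ is not \'etale.
\end{theo}

\begin{proof}
Let $K=F(\omega)$ with $\omega^{p+1}=p$. Let $D$ be the $F$-vector space $K \otimes_F D_0$, with the Frobenius map $\omega^{-1} \otimes \phi_q$ and the filtrations $K \otimes_F \calF_n$. It has width $p$.

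Let $L$ be a Galois closure of $K/F$. The module $L \otimes_F D$ is a direct sum of $p+1$ copies of $L \otimes_F D_0$, in each of which $\phi_q$ is multiplied by a scalar of valuation $-1/(p+1)$. By lemma \ref{stable}, a nonzero stable subspace $D'$ of one of these copies satisfies
\[ t_N(D')-t_H(D') \geq 1-\frac{\dim_L D'}{p+1} \geq 0, \]
with equalities for the whole copy. Each copy is therefore weakly admissible. The same then holds for their direct sum, and hence for $D$.

We have $\mfont(D)=K \otimes_F \mfont(D_0)$. If $\delta$ is as in lemma \ref{section}, then $1 \otimes \delta$ is a nonzero element of $\btrig \otimes_{\spe} \mfont(D)$, and $\phi_q^{p+1}(1 \otimes \delta)=p^{-1}(1 \otimes \delta)$. By lemma \ref{eigen}, $\mfont(D)$ is not \'etale.
\end{proof}

Theorem C is the combination of proposition \ref{converse} and theorems \ref{small} and \ref{counter}.

\begin{thebibliography}{And26}

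\bibitem[And26]{And26}
{\scshape C.~Anderlik} -- ``Multivariable $(\varphi,N)$-modules and $(\varphi,N_\nabla)$-modules'', preprint, arXiv:2611.21039, 2026.

\bibitem[Bar81]{Bar81}
{\scshape W.~Bartenwerfer} -- ``$k$-holomorphe Vektorraumb\"undel auf offenen Polyzylindern'', \emph{J. Reine Angew. Math.} \textbf{326} (1981), p.~214--220.

\bibitem[Ber08]{Ber08}
{\scshape L.~Berger} -- ``\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es'', \emph{Ast\'erisque} \textbf{319} (2008), p.~13--38.

\bibitem[Ber13]{Ber13}
{\scshape L.~Berger} -- ``Multivariable Lubin-Tate $(\varphi,\Gamma)$-modules and filtered $\varphi$-modules'', \emph{Math. Res. Lett.} \textbf{20} (2013), p.~409--428; arXiv:1211.4431.

\bibitem[Ber16]{Ber16}
{\scshape L.~Berger} -- ``Multivariable $(\varphi,\Gamma)$-modules and locally analytic vectors'', \emph{Duke Math. J.} \textbf{165} (2016), p.~3567--3595.

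\bibitem[BM02]{BM02}
{\scshape C.~Breuil \& A.~M\'ezard} -- ``Multiplicit\'es modulaires et repr\'esentations de $\mathrm{GL}_2(\mathbf{Z}_p)$ et de $\mathrm{Gal}(\overline{\mathbf{Q}}_p/\mathbf{Q}_p)$ en $\ell=p$'', \emph{Duke Math. J.} \textbf{115} (2002), p.~205--310.

\bibitem[CF00]{CF00}
{\scshape P.~Colmez \& J.-M.~Fontaine} -- ``Construction des repr\'esentations $p$-adiques semi-stables'', \emph{Invent. Math.} \textbf{140} (2000), p.~1--43.

\bibitem[FF18]{FF18}
{\scshape L.~Fargues \& J.-M.~Fontaine} -- ``Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique'', \emph{Ast\'erisque} \textbf{406} (2018).

\bibitem[FL82]{FL82}
{\scshape J.-M.~Fontaine \& G.~Laffaille} -- ``Construction de repr\'esentations $p$-adiques'', \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{15} (1982), p.~547--608.

\bibitem[For64]{For64}
{\scshape O.~Forster} -- ``\"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring'', \emph{Math. Z.} \textbf{84} (1964), p.~80--87.

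\bibitem[Gru68]{Gru68}
{\scshape L.~Gruson} -- ``Fibr\'es vectoriels sur un polydisque ultram\'etrique'', \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{1} (1968), p.~45--89.

\bibitem[Ked05]{Ked05}
{\scshape K.~S.~Kedlaya} -- ``Slope filtrations revisited'', \emph{Doc. Math.} \textbf{10} (2005), p.~447--525.

\bibitem[Ked13]{Ked13}
{\scshape K.~S.~Kedlaya} -- ``Frobenius modules over multivariate Robba rings'', preprint, arXiv:1311.7468, version of August 2020.

\bibitem[Kly90]{Kly90}
{\scshape A.~A.~Klyachko} -- ``Equivariant bundles on toral varieties'', \emph{Math. USSR-Izv.} \textbf{35} (1990), p.~337--375.

\bibitem[KR09]{KR09}
{\scshape M.~Kisin \& W.~Ren} -- ``Galois representations and Lubin-Tate groups'', \emph{Doc. Math.} \textbf{14} (2009), p.~441--461.

\bibitem[Laf80]{Laf80}
{\scshape G.~Laffaille} -- ``Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e'', \emph{Bull. Soc. Math. France} \textbf{108} (1980), p.~187--206.

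\bibitem[L\"ut77]{Lut77}
{\scshape W.~L\"utkebohmert} -- ``Vektorraumb\"undel \"uber nichtarchimedischen holomorphen R\"aumen'', \emph{Math. Z.} \textbf{152} (1977), p.~127--143.

\bibitem[Per11]{Per11}
{\scshape M.~Perling} -- ``Resolutions and cohomologies of toric sheaves. The affine case'', arXiv:1106.5593, 2011.

\bibitem[ST03]{ST03}
{\scshape P.~Schneider \& J.~Teitelbaum} -- ``Algebras of $p$-adic distributions and admissible representations'', \emph{Invent. Math.} \textbf{153} (2003), p.~145--196.

\end{thebibliography}

\end{document}
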